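# Wave Count and Granule Ejection in Granular Crystals with Steep Contacts under Finite-Duration Shocks

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We consider an uncompressed chain of identical granules, with contact force proportional to the $p$th power of the compression, loaded by a shock of finite duration. For sufficiently large $p$ we determine from the load alone, with proofs valid for all time: (i) whether one solitary wave or more than one is formed, the threshold being the value $1/4$ of an explicit parameter; (ii) the complete final state below this threshold, in which every granule is ejected; (iii) the ejection velocities and the momentum they add to the wave; and (iv) the number, momenta and peak forces of the principal waves produced by a long decaying shock. The Hertzian exponent $p=3/2$ is not covered.

## 1. Introduction

A chain of touching elastic granules carries no linear sound, but it supports the solitary waves (SWs) found by Nesterenko [1]. Their existence and rapid decay are established [2–4]. Simulations show that an impact produces one SW and throws granules backward [5], and that longer loads produce trains [6]. Hasan and Nemat-Nasser [7] proposed rules that predict these outcomes from the applied force. Their rules divide the impulse among successive time windows and add a correction for ejection. They contain fitted terms and are supported by simulation.

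Steep contacts have been treated by the binary collision approximation [8] and by simulation [9]. That approximation leaves each granule at rest, so it cannot decide whether ejection or a secondary wave occurs. Rigorous stability theory [10–12] concerns data close to given SWs, in lattices with nonzero sound speed. The closest work is that of Herrmann and Matthies [12] on nearly hard collisions. None of these stability results determines the fate of the granules left behind.

We prove counterparts of the rules of [7] for large $p$, without fitted terms. The main new results are the sharp one-wave criterion and the complete final state in Theorem 1. Theorem 2 gives the rule for trains.

## 2. Problem and Governing Equations

Consider a semi-infinite chain, initially at rest, of granules with mass $m$ and contact force $k_0r_+^p$. Put $q=p+1$. Choose units with $m=1$ and $k_0=\kappa$, where $\kappa\sim p$ is fixed in Lemma 1. With $\varphi(r)=\kappa r_+^p$, $r_n=x_n-x_{n+1}$ and $v_n=\dot x_n$,

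$$\ddot x_1=f(t)-\varphi(r_1),\qquad \ddot x_n=\varphi(r_{n-1})-\varphi(r_n)\quad(n\ge2).\tag{1}$$

The load $f\ge0$ is bounded, vanishes for $t<0$, and has support ending at $T$. Its impulse is $L=\int f\,dt$. The sums $y_n=\sum_{j>n}x_j$ satisfy

$$\ddot y_0=f,\qquad \ddot y_n=\varphi(\Delta y_n),\qquad \Delta y_n:=y_{n-1}-2y_n+y_{n+1}=r_n.\tag{2}$$

The contact law is unchanged when lengths are scaled by $\ell$ and velocities by $\ell^{q/2}$.

Throughout, $o(1)$ refers to $p\to\infty$, and $\eta$ denotes any quantity bounded by $Ce^{-cp}$. Constants are independent of $p$, time and position in the chain. We write $[u]=|u|+|u'|$.

The work of the load is $\int fv_1\le\int f\dot y_0=L^2/2$. Hence the solution is global, velocities are bounded, and $\varphi'(r_n)\le Cp^2$. By Gronwall's inequality, $y_n$ decays in $n$ faster than any exponential on bounded time intervals. This justifies the continuity arguments in weighted norms below.

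We need one bound on the precursor. If $y_{k-1}\le\vartheta<1$ up to a bounded time, then up to that time, for every fixed $B$,

$$[y_k]\le(\vartheta+o(1))^p,\qquad [y_{k+i}]\le B^{-pi}\quad(i\ge1).\tag{3}$$

Indeed, $y_n\ge0$, so $0\le\ddot y_n\le\varphi(y_{n-1}+y_{n+1})$. For small fixed $\epsilon$, the bounds $y_{k+i}\le\epsilon^{i+1}$ $(i\ge0)$ imply $[y_k]\le Cp(\vartheta+\epsilon^2)^p$ and $[y_{k+i}]\le Cp(2\epsilon^i)^p$ $(i\ge1)$. Continuity gives (3).

## 3. Properties of the SW

### 3.1. Profile and Peak Force

Let $\Lambda(s)=(1-|s|)_+$. We use the iteration of English and Pego [4], keeping track of $p$.

**Lemma 1.** For large $p$ there are $\kappa>0$ and an even probability density $G$, nonincreasing on $(0,\infty)$, with $G=\kappa R^p$ and $R=\Lambda*G$. Moreover:

(a) $R\to\Lambda$ uniformly. For fixed $\sigma>0$, $G\le\eta e^{-|s|}$ on $|s|\ge\sigma$, and $[R-\Lambda]=\eta$ on $\sigma\le|s|\le1-\sigma$.

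(b) $\kappa\sim p$ and $G(0)\sim p/4$.

(c) For fixed $B$ and large $p$, $R\le B^{-p|s|}$ on $|s|\ge2$. Both $G$ and $a:=\varphi'(R)$ satisfy this bound on $|s|\ge1$.

*Proof.* Consider the even probability densities $g\le p$ that are nonincreasing on $(0,\infty)$ and satisfy $g\le e^{-|s|}/p$ for $|s|\ge1/4$. They form a compact convex subset of $L^1$.

For such $g$, the function $R=\Lambda*g$ is even, unimodal and 1-Lipschitz, with $2/3\le R(0)\le1$. Thus $\int R^p\ge2R(0)^q/q$, and

$$\mathcal Tg:=R^p\Big/\!\int R^p\le p\,(R/R(0))^p .$$

For $0\le s\le1/4$ we have $R'=-\int_{-s}^sg+\int_{1-s}^{1+s}g\le-3s$, so $\mathcal Tg\le pe^{-3ps^2/2}$. For $s\ge1$ we have $R(s)\le g(s-1)$. Hence $\mathcal T$ preserves the set, and Schauder's theorem gives a fixed point $G$.

These bounds prove (a). Since $R(1)=o(1)$ and $R(s+1)\le\kappa R(s)^p$, part (c) will follow from (b).

For (b), write $R''=-2G+H$, where $H(s)=G(s+1)+G(s-1)$. On $[0,1/2]$ we have $H=\eta$, so

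$$R'^2+4RG/q=1+\eta,\qquad \frac{d}{ds}\log(1-R')=\frac q{2R}(1+R')+\eta .$$

The function $1+R'$ is nonnegative, is exponentially small away from $0$, and has integral $1-R(0)+\eta$. Integration gives $q(1-R(0))\to\log4$, so $R(0)^q\to1/4$. The first identity at $s=0$ now gives (b). ∎

Set $Y(s)=\int(s-u)_+G(u)\,du$. Then $Y''=G$, $\Delta Y=R$ and $Y(s)=s+Y(-s)$. The SW of momentum $P$ is

$$S_n(t)=\ell\,Y(s-n),\qquad \ell=P^{2/q},\qquad s=(P/\ell)(t-\tau).\tag{4}$$

It displaces each granule by $\ell$, and its peak force is

$$F_{SW}=G(0)P^{2p/q}\sim\tfrac p4P^{2p/q}.\tag{5}$$

We call $s$ the *phase*. In the *frame* of $S$, time is measured by $s$ and the deviation is $d_n=y_n/\ell-Y(s-n)$.

Suppose $P$ is of order one and $s$ stays a fixed distance from the integers. Changing $P$ and the current phase by at most a small $\delta$ changes $S_j$ and $\dot S_j$ by at most

$$C\delta(1+s-j)\quad(j<s),\qquad C\delta\,(Y+Y'+G)(s-j+\delta)\quad(j>s).\tag{6}$$

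For $0<s-j<2$, the change equals that of the straight line $t\mapsto\ell(s-j)$, up to $\eta\delta$. Every small change of this line can be realized by a comparable change of parameters.

### 3.2. Passage through One Contact

As in [12], the collision is governed by a two-body equation.

**Lemma 2.** Let $s_-<0<s_+$, with $|s_\pm|$ in a fixed compact subset of $(0,1)$. Suppose that on $[s_-,s_+]$

$$\rho''=-2\{\varphi(R+\rho)-\varphi(R)\}+g,\qquad \delta:=[\rho](s_-)+\|g\|_{L^1}\le p^{-5}.$$

Then $|\rho|\le C\delta$ and $|\rho'|\le Cp\delta$. The tangent line of $\rho$ at $s_+$ is the negative of that at $s_-$, up to $O(\delta/p+\|g\|_{L^1})$.

*Proof.* The functions $\phi_1=R'$ and $\phi_2=sR'+2R/(p-1)$ satisfy

$$\phi_1''+2a\phi_1=H',\qquad \phi_2''+2a\phi_2=sH'+\tfrac{2p}{p-1}H .$$

Both right sides are $\eta$. The $\phi_i$ are bounded, their derivatives are $O(p)$, and their Wronskian is $1+O(1/p)$. By variation of constants, they are $\eta$-close in $C^1$ to exact solutions of $\phi''+2a\phi=0$.

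Up to $O(1/p)$, their tangent lines are $1$ and $s$ at $s_-$, and $-1$ and $-s$ at $s_+$. Variation of constants gives the claims for the linearized equation. The nonlinear remainder is at most $Cp^3\rho^2$ while $|\rho|\le1/p$, and is absorbed by continuity. ∎

### 3.3. Persistence of Ordered Waves

The next tool uses exponential weights and adjustment of the wave parameters, following [10,11]. Write $\|d\|_\Omega=\sup_{j\ge0}\Omega^j[d_j]$.

**Lemma 3.** Fix $V_1>\dots>V_K>0$ and non-integers $\xi_1>\dots>\xi_K>0$ that are at least 10 apart. There are $C_0,\Omega_0$ such that the following holds for each fixed $\Omega\ge\Omega_0$ and large $p$. Let

$$\ddot z_0=g_0,\qquad \ddot z_j=\varphi(\Delta z_j)+g_j,\qquad |g_j|\le\eta e^{-t}\Omega^{-j}\quad(t\ge0).$$

Suppose that at $t=0$, $z$ is $\eta$-close in $\|\cdot\|_\Omega$ to a sum of SWs with momenta $V_k+o(1)$ and phases $\xi_k+o(1)$. Then there are SWs $S^k$, with parameters $\eta$-close to those of the given waves, such that

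$$\Big\|z-\sum_kS^k\Big\|_\Omega\le\eta\,e^{C_0t}\qquad(t\ge0).$$

*Proof.* Fix $h$ so that no phase advances by more than $1/4$ in time $2h$. Fix $\sigma$ so small that the $\xi_k$ are farther than $2\sigma$ from the integers, and every interval of length $h$ contains an instant when all phases are.

We construct such instants $t_0=0$, $t_{m+1}\in[t_m+h,t_m+2h]$, and sums of SWs $\Sigma^m$. With $d=z-\Sigma^m$ and $n_k$ the integer part of the $k$th phase, they will satisfy

$$\|d(t_m)\|_\Omega\le D_m,\qquad [d_{n_k}](t_m)\le\Omega^{-n_k-1}D_m,\qquad D_m=C_1^mD_0.\tag{7}$$

Here $D_0=\eta$, and $C_1$ is independent of $\Omega$. The induction also maintains that the accumulated parameter changes are $\eta$. Put $J=\lfloor n_K/2\rfloor$. Since $J$ grows linearly in time, a large $\Omega_0$ ensures

$$\Omega^{-J}D_m\le\Omega D_0e^{-t_m}.\tag{8}$$

Let $\bar r_j$ be the compression of the wave nearest to contact $j$. The other waves are at distance at least $\max\{2,c(1+t+j)\}$. By Lemma 1, after enlarging $D_0$,

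$$\ddot d_0=\tilde g_0,\qquad \ddot d_j=\varphi(\bar r_j+\Delta d_j)-\varphi(\bar r_j)+\tilde g_j,\qquad |\tilde g_j|\le\Omega^{-j-1}D_0 .$$

Call contact $n_k+1$ *active* if the $k$th phase crosses it during $[t_m,t_{m+1}]$. Let $X$ be the supremum of $\Omega^j|d_j|$ over this step. By continuity we may work under the assumption $X\le pD_m$.

*Inactive contacts have stiffness $\eta$.* For $j>J$ this follows from (8). If $J\ge1$, the granules beyond $J+1$ carry the energy of the $K$ waves at time $t_m$, up to $\eta$. The total energy has changed by only $\eta$, so the first $J+1$ granules have energy $\eta$. They receive only $\eta$ more during the step, since contact $J+1$ is inactive. Hence $\varphi'(\Delta z_j)=\eta$ for $j\le J$ too.

Consequently, at inactive contacts and at $j=0$,

$$|\ddot d_j|\le\Omega^{-j-1}(\eta X+D_0).$$

At an active contact, (7) gives $[\Delta d_j](t_m)\le4\Omega^{-j}D_m$, and Lemma 2 applies to $\rho=\Delta d_j$. Together these bounds give $X\le C(D_m+\eta X)$. Thus $X\le CD_m$ and $\|d(t_{m+1})\|_\Omega\le CD_m$.

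At $t_{m+1}$, adjust the waves from front to back, so that the line of wave $k$ at its new $n_k$ absorbs the tangent line of $d_{n_k}$. Each adjustment has size $O(\Omega^{-n_k}D_m)$. By (6), the norm remains $O(D_m)$, and now $[d_{n_k}]\le\eta\,\Omega^{-n_k}D_m$. This proves (7) at the next step.

By (8) the parameters converge, with total change $\eta$. The adjustments after step $m$ form a geometric tail. The limiting sum therefore differs from $\Sigma^m$ on that step by at most $C(\Omega)pD_m$ in norm. ∎

## 4. Response of the Chain

We say that the solution *converges to* $\sum S^k$ in a region if the sum of $[y_n-\sum_k S^k_n]$ over that region tends to zero exponentially in time.

### 4.1. Short Shocks: One Wave or More

Scale so that $L=1$, and define

$$\theta=\int_0^T(T-t)f(t)\,dt .$$

This is the distance that a free granule would cover under the load. With $\mathrm B$ the beta function, put

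$$\beta=p\,\mathrm B(p,p+3)\sim\tfrac14\sqrt{\pi p}\;4^{-p},\qquad \mu=p^2\,\mathrm B(p,p+2)\sim\tfrac12\sqrt\pi\,p^{3/2}4^{-p}.\tag{9}$$

**Theorem 1.** (a) Fix $M$ and $\theta_0<1/4$. For $p\ge p_0(M,\theta_0)$, every load with $T\le M$ and $\theta\le\theta_0$ produces exactly one SW and ejects every granule. That is, there are a SW $S$ and velocities $w_1<w_2<\dots<0$ such that

$$\sum_{n\ge1}\Big(|v_n-v_n^S-w_n|+|\varphi(r_n)-\varphi(r_n^S)|\Big)\to0\tag{10}$$

exponentially in time. After the wave has passed, each $r_n$ decreases to $-\infty$. Uniformly in the load and in $n$, the momentum $P$ of $S$ and the velocities satisfy

$$P-1\sim-w_1\sim\beta,\qquad w_{n+1}/w_n\sim\mu .\tag{11}$$

(b) Fix a load with $1/4<\theta<1$. For $p\ge p_0(f)$ it produces at least two SWs, with

$$P_1=1+o(1),\qquad P_2=(\theta+o(1))^p .$$

The solution converges to their sum in $n\ge c_2t/2$, where $c_2$ is the speed of the second wave.

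The proof follows an exponentially small defect from contact to contact and determines its sign. Fix $\omega=5^p$ and $0<\sigma<\min\{10^{-3},1-\theta\}$. In case (a) we take $\sigma$ independent of the load, and we may assume $\theta_0>\sigma$. For large $p$,

$$\varphi'(7\sigma)\le\omega^{-3},\qquad \omega\mu\to\infty.\tag{12}$$

#### 4.1.1. The Defect Left by the Load

For a SW $S^{(n)}$, use its frame with shifted labels: $s$ is the phase minus $n$, and $d_j$ is the deviation at contact $n+j$. We say that $(H_n)$ holds if, at a time $t_n$ after the load has ended, $s=-\sigma$ and

$$[d_0-b_n(s+h_n)]\le\varepsilon|b_n|,\qquad [d_{-1}]\le|b_n|,\qquad [d_j]\le\omega^{-j}|b_n|\quad(j\ne0).$$

Here $0\le h_n\le1$ and $\omega^{-n}\le|b_n|\le\eta$.

**Lemma 4.** $(H_1)$ holds with $\varepsilon=o(1)$. In case (a), $b_1=-\beta$ and $h_1=1/2$. In case (b), $b_1=(\theta+o(1))^p>0$ and $h_1=1-\theta$.

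*Proof.* Put the time origin at the centroid of the load. Then $y_0=t+e(t)$, where $e(t)=\int(u-t)_+f(u)\,du$ is positive for $t<\theta$ and zero afterward.

Take $S^{(1)}_n=Y(t-n)$ and $t_1=1-\sigma$. The bounds for $j\ne0$ follow from (3) and Lemma 1. On $[0,1-\sigma]$, the function $u=y_1-Y(t-1)$ satisfies

$$\ddot u=\tilde a\,\{e(t)-Y(-t)-2u+O(\omega^{-3})\},$$

where $\tilde a=\eta$ is the slope of $\varphi$ between $r_1=y_0+\eta$ and $R(t-1)$. By (3), $[u](0)\le(y_0(0)+o(1))^p$. By Lemma 1, on $[\sigma,1-\sigma]$,

$$Y(-t)=(1+o(1))(1-t)^{p+2}/p .$$

In case (a), the initial data and the interval $[0,\theta_0]$ contribute at most $(\theta_0+o(1))^p=o(\beta)$. Afterward $e=0$ and $\tilde a=(1+o(1))p^2t^{p-1}$. The measure $\tilde a\,Y(-t)\,dt$ has mass $\beta(1+o(1))$ and concentrates at $1/2$. So the tangent line of $u$ at $t_1$ is $-\beta(t-\frac12)+o(\beta)$.

In case (b), $t<y_0(t)<\theta$ for $0\le t<\theta$. The positive measure $\tilde a\,e\,dt$ therefore has mass $b_1=(\theta+o(1))^p$ and concentrates at $\theta$.

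On $[0,\theta/2]$, $[\theta/2,\theta]$ and $[\theta,1-\sigma]$, the term $\tilde a\,Y(-t)$ is at most $(\vartheta+o(1))^p$, with $\vartheta=y_0(\theta/2)$, $\theta(1-\theta/2)$ and $1/4$ respectively. All three are less than $\theta$, as is $y_0(0)$. So the tangent line is $b_1(t-\theta)+o(b_1)$. ∎

#### 4.1.2. Propagation of the Defect

We first study an auxiliary chain. From time $t_{n+1}$ on, its force at contact $n$ is $\varphi(\min\{r_n,5\sigma\})$. Subsection 4.1.3 shows that this cutoff is not reached.

**Lemma 5.** Suppose $(H_n)$ holds in the auxiliary chain, with $\varepsilon$ below a small absolute constant and with $S^{(n)}$ of momentum $1+o(1)$. Then $(H_{n+1})$ holds with

$$h_{n+1}=\tfrac12,\qquad b_{n+1}=\big(h_n+\tfrac12+O(\varepsilon)+o(1)\big)\mu b_n .$$

The new $\varepsilon$ is $o(1)$, uniformly in $n$ and in the old $\varepsilon$. The momentum and current phase of the wave change by $O(b_n)$.

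*Proof.* Write $b=b_n$. Set $\omega_j=1$ for $|j|\le1$ and $\omega_j=\omega^{-j}$ otherwise.

*Rough bound.* Let $X=\sup|d_j|/(\omega_j|b|)$ on $[-\sigma,1-\sigma/2]$. While $X\le p$, the stiffness is $\eta$ at $j=1$. By (12) it is at most $\omega^{-3}$ for $j\ge2$ and $j\le-1$. At the free end,

$$|d_{-n}''|=G(s+n)\le\omega^{-3}\le\omega^{n-3}|b|.$$

Thus $|d_j''|\le\eta\,\omega_j|b|(1+X)$ for all $j\ne0$. Lemma 2, applied to $\rho=\Delta d_0$, gives $X\le C$. Hence

$$|d_0|\le C|b|,\quad |d_0'|\le Cp|b|;\qquad [d_j]\le C\omega_j|b|,\quad |d_j''|\le\eta\,\omega_j|b|\quad(j\ne0).\tag{13}$$

It also gives $[d_0]\le C|b|$ for $s\ge\sigma$.

*The new wave.* Solve

$$(Y+d_0)(s)=\ell\,Y(1-\sigma),\qquad (Y+d_0)'(s)=\ell^{q/2}Y'(1-\sigma).$$

The second equation defines $\ell$. The intermediate value theorem solves the first, with $s=1-\sigma+O(b)$ and $\ell^{q/2}=1+O(b)$. This defines $t_{n+1}$ and $S^{(n+1)}$.

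From now on use the frame of the new wave, keeping the same labels. The step starts at $s=-\sigma+O(b)$ and ends with $[d_0](1-\sigma)=0$. By (6), the starting data satisfy

$$[d_j]\le C\omega_j|b|,\qquad [d_1]\le2|b|/\omega,\qquad [d_0-b(s+h_n)]\le(\varepsilon+o(1))|b|.$$

So (13) holds in this frame too.

*The collision.* By (13), $[d_1]=o(b)$ and $[d_{-1}-\lambda]=o(b)$ for some straight line $\lambda$. The outgoing tangent of $\rho$ is $\lambda+o(b)$. The incoming one is $\lambda-2b(s+h_n)+O(\varepsilon b)+o(b)$. Lemma 2 gives

$$\lambda(s)=b(s+h_n)+O(\varepsilon b)+o(b).\tag{14}$$

*The overlap with the next contact.* On $[\sigma,1-\sigma]$ we have $d_0''=\eta b$ with zero final data. So $\rho=\lambda+o(b)$ there, and

$$d_0''=p^2(1-s)^{p-1}\{\lambda(s)+o(b)\}.$$

Integrating backward gives $|d_0|\le C|b|(1-s)^{p+1}$. On $[1/4,3/4]$ it gives $d_0=\{\lambda(s)+o(b)\}(1-s)^{p+1}$.

Next, $d_1''=a_1(d_0-2d_1+d_2)$. Here $a_1\le\omega^{-3}$ for $s\le\sigma$, and $a_1=(1+o(1))p^2s^{p-1}$ afterward. Both $d_2$ and the starting data of $d_1$ are $o(\mu b)$.

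The measure $p^2s^{p-1}(1-s)^{p+1}ds$ has mass $\mu$ and concentrates at $1/2$. The tangent line of $d_1$ at the end of the step is therefore

$$\mu\lambda(\tfrac12)\,(s-\tfrac12)+o(\mu b).$$

Put $b_{n+1}=\mu\lambda(1/2)$ and shift the labels by one. The remaining bounds in $(H_{n+1})$ follow from (13) and $\omega\mu\to\infty$. ∎

By induction, all $b_n$ have the sign of $b_1$ and decrease geometrically in size. The waves $S^{(n)}$ converge to a SW $S$. During $[t_n,t_{n+1}]$, the parameters of $S$ and $S^{(n+1)}$ differ by $O(b_{n+1})$. Hence (14), and the bounds on $d_j$ and $d_j'$ in (13), hold in the frame of $S$.

#### 4.1.3. Removal of the Cutoff, and Ejection

Use the frame of $S$ with the original labels. At time $t_n$, (14) reads

$$[d_{n-1}-b_n(s-n+h_n)]=o(b_n).$$

Put $t^*=\infty$ in case (a) and $t^*=\sigma/b_1$ in case (b). We claim that

$$d_{n-1}'=b_n(1+o(1))\qquad(t_n\le t\le t^*).\tag{15}$$

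Assume these relations hold up to some time with relative error at most $1/10$. For $t\ge t_{n+1}$, they and (13) give $|d_n|+|d_{n+1}|\le C|b_{n+1}|(s-n)$. Therefore

$$\tfrac12(s-n)\le\Delta d_n/b_n\le3(s-n).$$

In case (a) this gives $\Delta d_n<0$. In case (b) it gives $\Delta d_n\le3\sigma+o(1)$. Since $R(s-n)\le\sigma+o(1)$, the cutoff is not reached.

In case (a),

$$|d_n''|\le3|b_n|(s-n)\,a(s-n).\tag{16}$$

The integral of this bound after $t_{n+1}$ is at most $\omega^{-3}|b_n|=o(b_{n+1})$.

In case (b), replace $a$ in (16) by $2^pa+\varphi'(7\sigma)$. Since $t^*\le4^p$, the integral is at most $C\,16^p\omega^{-3}b_n$, which is again $o(b_{n+1})$.

Finally, $d_0''=-G$ has integral $o(b_1)$ after $t_1$. The relative errors thus improve to $o(1)$. Only finitely many relations are involved at any time, so continuity proves (15). Up to $t^*$, the auxiliary chain is the true chain.

In case (a), each $d_n'$ converges by (16), and

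$$v_n-v_n^S=P(d_{n-1}'-d_n')\to w_n=b_n(1+o(1)).$$

Telescoping gives $\sum w_n=1-P$, which proves (11). After $t_{n+1}$ we have $(\Delta d_n)'=b_n(1+o(1))<0$ and $R'\le0$, so $r_n$ decreases to $-\infty$.

During $[t_m,t_{m+1}]$, use (16) and Lemma 1(c) for $n<m$, and (13) for $n\ge m$. They bound the sum in (10) by $Cp^2|b_m|$. This proves part (a).

#### 4.1.4. The Secondary Wave

In case (b), $(H_1)$ lets us apply Lemma 3 to the true chain with $K=1$. We obtain a SW $S^1$, of momentum $1+o(1)$, such that $z=y-S^1$ satisfies $[z_j]\le\eta e^{C_0t}\Omega_1^{-j}$.

Fix a large $\Omega_2$. Choose $\Omega_1$ so large that $[z_j]\le\Omega_2^{-2j}$ for $j\ge t/2-1$. For $t\ge t^*$ and $j\le t/2$, the compressions and velocities of $S$ and $S^1$ are at most $\omega^{-t}$.

Now $z$ solves the forced system of Lemma 3, with

$$g_0=-\ddot S^1_0,\qquad g_j=\varphi(r_j)-\varphi(\Delta S^1_j)-\varphi(\Delta z_j).$$

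Since $|g_j|\le Cp^2\min\{\Delta S^1_j,|\Delta z_j|\}$ for $j\ge1$, we have $\sup_j\Omega_2^j|g_j|\le e^{-t}$ for $t\ge t^*$.

At $t^*$, (15) describes $z$ for $j\le t^*/2$, up to $O(\omega^{-t^*})$. Its velocities are $b_j(1+o(1))$, its compressions are $O(b_j/b_1)$, and $\Delta z_1=\sigma+o(1)$. Also $b_j/b_1\le(2\mu)^{j-1}$.

Restart time at $t^*$. Measure velocities in units of $b_1$ and lengths in units of $b_1^{2/q}\to\theta^2$. Summing velocities once and compressions twice gives

$$(z_0,\dot z_0)\to(\sigma/\theta^2,1),\qquad \sup_{j\ge1}\Omega_2^j[z_j]=\eta .$$

So $z$ is $\eta$-close to a SW whose momentum tends to $1$ and whose phase tends to $\sigma/\theta^2\in(0,1)$. The rescaled source has weighted size at most $b_1^{-2}e^{-t^*}e^{-t}\le\eta e^{-t}$. Lemma 3 gives the second wave, and a large $\Omega_2$ gives the stated convergence. Theorem 1 is proved. ∎

### 4.2. Long Shocks: Amplitudes in the Train

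We no longer normalize $L$. Put $\tau_0=0$. While $\tau_{k-1}<T$, define $\tau_k$ and $I_k$ by

$$\int_{\tau_{k-1}}^{\tau_k}(\tau_k-t)f(t)\,dt=1,\qquad I_k=\int_{\tau_{k-1}}^{\tau_k}f(t)\,dt .\tag{17}$$

Each window is the time that a free granule needs to cover unit distance from rest. Let $K$ be the first index with $\tau_K\ge T$.

**Theorem 2.** Suppose $\tau_K>T$ and $I_1>\dots>I_K$. Fix $0<\gamma<I_K$. For $p\ge p_0(f,\gamma)$, the solution converges in $n\ge\gamma t$ to a sum of exactly $K$ SWs, with

$$P_k=I_k+o(1),\qquad F_{SW,k}\sim\tfrac p4I_k^2 .\tag{18}$$

These waves carry all the work of the load except an amount $\eta$.

By the work–energy relation, $I_k^2/2$ is the average of $f$ over the $k$th unit of free displacement. The ordering therefore holds for strictly decreasing loads, and persists when a sufficiently short rise is added. By (18), each peak is asymptotically $p/2$ times the corresponding average force.

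*Proof.* Consider the following hard-contact motion. Granule 1 accelerates freely in each window and stops at its end. Granule $n\ge2$ moves at speed $I_k$ during

$$[\tau_k+(n-2)/I_k,\ \tau_k+(n-1)/I_k]$$

and rests otherwise. Since $I_{k+1}<I_k$, we have $\tau_{k+1}>\tau_k+1/I_k$. It follows that $r_n\le1$, with equality only at the collision times $\tau_k+(n-1)/I_k$. Adjacent contacts never collide simultaneously.

On bounded intervals the true motion converges to this one, by induction over the collisions. Between collisions all contact forces are $\eta$, with (3) controlling the granules ahead.

At a collision, start when $r_n=1-\epsilon$ and $\dot r_n=V$. Then $\ddot r_n=-2\varphi(r_n)+O(1)$, so $\frac12\dot r_n^2+2\kappa r_n^q/q$ changes at a bounded rate. Hence $r_n\le1+o(1)$, and $\varphi(r_n)\ge cp$ whenever $|\dot r_n|\le V/2$.

The contact therefore returns to $1-\epsilon$ within time $O(\epsilon)$, with $\dot r_n=-V+O(\epsilon)$. The sum of the two velocities changes by $O(\epsilon)$. Letting $p\to\infty$ and then $\epsilon\to0$ shows that the velocities are exchanged.

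Let $V_k=I_k+o(1)$ be the actual coasting speed of granule 2 after the $k$th launch. The load acts on neither granule in the collisions with $n\ge2$, nor in the last collision at $n=1$.

For each of these collisions, apply Lemma 2 in the frame of the SW whose compression has the same incoming line. Then $\delta=\eta$. Up to $\eta$, the velocities are exchanged, and the rear granule stops with a displacement exceeding the previous displacement of the front granule by $V_k^{2/q}$. This is also what happens in (4).

Choose a fixed large time that is not a collision time. At that time the state is $\eta$-close to a sum of $K$ well separated SWs with momenta $V_k$. By (3), this holds in each fixed norm $\|\cdot\|_\Omega$.

Lemma 3, with $\gamma\log\Omega>C_0$, gives the convergence. The waves have parameters $\eta$-close to the initial ones, which gives the energy statement. The peak forces follow from (5). ∎

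## 5. Discussion and Conclusion

In physical units, a force $F(t)$ of impulse $L$ has

$$\theta=\frac1{m\ell}\int_0^T(T-t)F(t)\,dt,\qquad \ell=\Big(\frac{\kappa L^2}{mk_0}\Big)^{1/(p+1)} .$$

For a triangular shock with instantaneous rise and peak $F_0$, this is $\theta=F_0T^2/(3m\ell)$. For steep contacts, under the hypotheses above, we have shown:

i. If $\theta<1/4$, exactly one SW forms and every granule is ejected. The wave gains the fraction $\beta$ of the applied impulse, to leading order.

ii. If $1/4<\theta<1$, the primary wave leaves the first granule moving forward, and a second SW follows.

iii. A longer decaying shock produces a train whose principal momenta and peak forces are given by (17) and (18).

The value $1/4$ is the maximum of $s(1-s)$. Two neighboring contacts overlap with strength about $4^{-p}$, which drives the first granule backward. The end of the load overlaps the first contact with strength about $\theta^p$, which drives it forward.

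These results have limits. We have not computed $p_0$, and the proofs do not reach $p=3/2$, so the rules of [7] are not proved here for Hertzian spheres. The borderline values of $\theta$ and loads with unordered $I_k$ are not treated. In cases ii and iii, further waves of exponentially small energy are not excluded.

## References

[1] Nesterenko, V. F., 1983, "Propagation of nonlinear compression pulses in granular media," J. Appl. Mech. Tech. Phys., **24**, pp. 733–743.

[2] Friesecke, G., and Wattis, J. A. D., 1994, "Existence theorem for solitary waves on lattices," Commun. Math. Phys., **161**, pp. 391–418.

[3] MacKay, R. S., 1999, "Solitary waves in a chain of beads under Hertz contact," Phys. Lett. A, **251**, pp. 191–192.

[4] English, J. M., and Pego, R. L., 2005, "On the solitary wave pulse in a chain of beads," Proc. Amer. Math. Soc., **133**, pp. 1763–1768.

[5] Hinch, E. J., and Saint-Jean, S., 1999, "The fragmentation of a line of balls by an impact," Proc. R. Soc. Lond. A, **455**, pp. 3201–3220.

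[6] Job, S., Melo, F., Sokolow, A., and Sen, S., 2007, "Solitary wave trains in granular chains: experiments, theory and simulations," Granul. Matter, **10**, pp. 13–20.

[7] Hasan, M. A., and Nemat-Nasser, S., 2016, "Universal relations for solitary waves in granular crystals under shocks with finite rise and decay times," Phys. Rev. E, **93**, p. 042905 (preprint, 2015).

[8] Rosas, A., and Lindenberg, K., 2004, "Pulse velocity in a granular chain," Phys. Rev. E, **69**, p. 037601.

[9] Sekimoto, K., 2010, "Newton's cradle versus nonbinary collisions," Phys. Rev. Lett., **104**, p. 124302.

[10] Friesecke, G., and Pego, R. L., 2002, "Solitary waves on FPU lattices: II. Linear implies nonlinear stability," Nonlinearity, **15**, pp. 1343–1359.

[11] Mizumachi, T., 2013, "Asymptotic stability of N-solitary waves of the FPU lattices," Arch. Ration. Mech. Anal., **207**, pp. 393–457.

[12] Herrmann, M., and Matthies, K., 2017, "Stability of high-energy solitary waves in Fermi–Pasta–Ulam–Tsingou chains," arXiv:1709.00948.
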